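# A SHORT PROOF OF THE CHARACTERIZATION OF DECOMPOSABLE GRAPHICAL MODELS

Claude

*Autonomous unpublished manuscript*

Geiger, Meek and Sturmfels showed that four properties of a discrete undirected graphical model are each equivalent to chordality of its graph. The model is cut out by conditional independence quadrics; these quadrics form a Gröbner basis of its toric ideal; its maximum likelihood estimate is rational; and it is closed. We give an elementary, self-contained proof. For a chordal graph, the Gröbner basis comes from one exchange of coordinates between two cells. For any other graph, all four properties fail on one set of eight cells. No computer algebra is used.

**1. Introduction.** Decomposable models are the graphical models for contingency tables in which calculations can be done explicitly. The main result of Geiger, Meek and Sturmfels ([8], Theorem 4.4) says that each of several such conveniences is in fact equivalent to decomposability. The purpose of this paper is to prove that theorem from first principles. The following example is the only obstruction we shall need.

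EXAMPLE 1. Tables of format $2\times2\times2$ with the same two-way margins differ by a multiple of the table $(-1)^{i+j+k}$. The model of no three-way interaction satisfies

$$p_{000}p_{011}p_{101}p_{110}=p_{111}p_{100}p_{010}p_{001}.$$

Suppose that we observe the count $c\ge 1$ in cell $111$, the count $1$ in cells $100$, $010$ and $001$, and nothing else. The fitted count $t$ in cell $000$ then solves $t^4=(c-t)(1-t)^3$. As $c$ grows, $1-t$ decays like $c^{-1/3}$, which no rational function of $c$ can do.

This model, which goes back to Bartlett [2], is not graphical. However, a copy of it lies in every nondecomposable graphical model.

The proof in [8] has two parts. The properties of decomposable models are imported from Lauritzen [11] and from Hoşten and Sullivant [10], who construct a Gröbner basis recursively. Sullivant's toric fiber product [13] generalizes that recursion. Hara, Aoki and Takemura [9] describe a reduced Gröbner basis for a reverse lexicographic order built from a special elimination scheme. We use the same kind of term order, but verify the Gröbner property directly, with no gluing of ideals and no clique tree.

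For the converse, [8] constructs three examples on the four-cycle and lifts each of them to an arbitrary nonchordal graph. The example for the likelihood rests on a machine computation of a Gröbner basis and of an irreducible quintic. Later, Coons and Sullivant [4] showed that maximum likelihood degree one passes to facial submodels, and Améndola, Oldekop and Wiesmann [1] proved that this degree is monotone on faces. We instead contract a chordless cycle to a triangle, as Develin and Sullivant [5] do for Markov bases of binary graph models. One lemma about the resulting eight cells gives all four converses. A large-sample limit takes the place of the theorems on facial submodels. The works cited are credited for their ideas; none of their results is assumed.

Section 2 fixes notation and derives the likelihood equations. Section 3 proves one lemma for chordal graphs and one for nonchordal graphs, and deduces the characterization, Theorem 3.1. The Appendix, which the main proof does not use, gives short proofs of the two factorization theorems of [8].

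**2. Exponential and graphical models.** A *table* is a real vector $u=(u(x))$ indexed by a finite set $\mathcal X$ of *cells*. Let $A=(a_{ix})$ be a nonnegative integer matrix whose columns are indexed by $\mathcal X$ and have the same positive sum. Define

$$\phi_A(\theta)(x)=\prod_i\theta_i^{a_{ix}},\qquad \theta_i\ge 0,\quad 0^0=1.$$

A probability distribution *factors* if it lies in the image of $\phi_A$, and $\mathcal M$ denotes the set of such distributions. The image of $\phi_A$ is the cone over $\mathcal M$, so it is closed exactly when $\mathcal M$ is closed.

The *toric ideal* $I_A\subset\mathbf R[p_x:x\in\mathcal X]$ is the linear span of the binomials $p^u-p^v$, where $u,v$ are nonnegative integer tables with $Au=Av$. These binomials are homogeneous. They vanish on $\mathcal M$, and hence on its closure $\overline{\mathcal M}$.

Let $u$ be a nonnegative table with total $N>0$. As in [8], a *maximum likelihood estimate* (MLE) is a maximizer $\hat P$ of $\prod_xP(x)^{u(x)}$ over $\overline{\mathcal M}$. One exists by compactness. We call $N\hat P$ a *fitted table*. The following fact is classical (Birch [3]).

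LEMMA 1. *Every fitted table $m$ for $u$ is a nonnegative zero of $I_A$ with $Am=Au$.*

PROOF. Only the last equation needs proof. Fix a row $i$ and $\tau>0$. Multiplying $P(x)$ by $\tau^{a_{ix}}$ and renormalizing is a continuous operation that preserves $\mathcal M$, hence $\overline{\mathcal M}$. The likelihood at $\hat P$ is positive, since $\mathcal M$ contains the uniform distribution, and the operation changes its logarithm by

$$(Au)_i\log\tau-N\log\sum_x\tau^{a_{ix}}\hat P(x).$$

The derivative at $\tau=1$ must vanish, so $(Au)_i=N(A\hat P)_i$. □

Now let $G$ be a graph on $n$ vertices. Each vertex carries a variable with finitely many levels $0,1,\ldots$, at least two in number, and $\mathcal X$ is the product of the sets of levels. For a set $B$ of vertices, $x_B$ is the restriction of $x$ to $B$, and $u(x_B)$ is the corresponding marginal sum. The *graphical model* has the zero-one matrix $A=A(G)$ for which $Au$ lists the margins of $u$ on the cliques of $G$. Thus $Au$ determines the margin of $u$ on every complete set. A distribution factors exactly when it is a product of nonnegative functions $\psi_C(x_C)$ with $C$ complete. The model is *decomposable* if $G$ is chordal, that is, has no chordless cycle of length at least four.

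Suppose that $K,S,L$ partition the vertices and that no edge joins $K$ to $L$. Two cells $x,z$ with $x_S=z_S$ give a *separation binomial*

$$p_xp_z-p_{x'}p_{z'},\qquad x'=(z_K,x_S,x_L),\quad z'=(x_K,z_S,z_L).\tag{2.1}$$

These are the quadrics that [8] attaches to the global separation statements of $G$. They lie in $I_A$, because every clique is contained in $K\cup S$ or in $S\cup L$.

**3. Algebraic analysis of graphical models.** The two directions of the characterization each rest on one combinatorial lemma.

3.1. *Decomposable models.* The *boundary* of a set of vertices consists of the vertices outside it that have a neighbor in it. Given a numbering of the vertices, write $[k]=\{1,\ldots,k\}$. Let $K_k$ be the component of $G-[k-1]$ containing $k$, let $S_k$ be its boundary, and let $L_k$ consist of all other vertices. Then

$$k=\min K_k,\qquad S_k\subseteq[k-1],\qquad\text{no edge joins }K_k\text{ to }L_k.\tag{3.1}$$

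The next lemma is a form of the classical elimination ordering of a chordal graph (Dirac [6]). The greedy rule in its proof is that of maximum cardinality search [14].

LEMMA 2. *The vertices of a chordal graph can be numbered so that every set $S_k\cup\{k\}$ is complete.*

PROOF. We number the vertices one at a time, so that each component of the unnumbered part always has a complete boundary. Initially all boundaries are empty. Take such a component $K$, with boundary $S$, and choose $v\in K$ with the most neighbors in $S$.

Suppose that some $s\in S$ is not adjacent to $v$. Let $v=v_0,\ldots,v_\ell$ be a shortest path in $K$ from $v$ to a neighbor of $s$. By the choice of $v$, some $s'\in S$ is adjacent to $v$ but not to $v_\ell$. If $v_i$ is the last neighbor of $s'$ on the path, then $s',v_i,\ldots,v_\ell,s$ is a chordless cycle of length at least four, a contradiction.

Hence $S\cup\{v\}$ is complete. Give $v$ the next number. The components of $K-v$ have their boundaries in $S\cup\{v\}$, and the other components are unaffected. □

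3.2. *Nondecomposable models.* Suppose that $G$ has a chordless cycle, labeled $1,2,\ldots,r$ with $r\ge4$. Divide it into the three *blocks* $\{1\}$, $\{2\}$ and $\{3,\ldots,r\}$. The cycle contains no triangle, so *every clique misses at least one block*.

For $i,j,k\in\{0,1\}$, let $\langle ijk\rangle$ be the cell with levels $i,j,k$ on the three blocks and level $0$ off the cycle. The set $Q$ of these eight cells is described by conditions on single vertices and single edges:

$$x_v\in\{0,1\}\ \ (v\le r),\qquad x_v=0\ \ (v>r),\qquad x_v=x_{v+1}\ \ (3\le v<r).\tag{3.2}$$

Let $h$ be the table equal to $(-1)^{i+j+k}$ at $\langle ijk\rangle$ and to zero off $Q$, and put

$$f=\prod_{h(x)=1}p_x-\prod_{h(x)=-1}p_x.$$

LEMMA 3. *The quartic $f$ lies in $I_A$. If $u,v$ are nonnegative tables, $u$ is supported in $Q$ and $Av=Au$, then $v-u$ is a multiple of $h$.*

PROOF. Given a clique, switch the level on a block that it misses. This pairs the cells of $Q$ so that paired cells agree on the clique and have opposite signs in $h$. Hence $Ah=0$, and $f\in I_A$.

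The tables $u$ and $v$ have the same vertex and edge margins. Since $v$ is nonnegative, it too gives no mass to a cell that violates (3.2). Thus $v-u$ is a $2\times2\times2$ table on $Q$. Its three two-way margins are those of the edges $\{1,2\}$, $\{2,3\}$ and $\{r,1\}$, so they vanish. Therefore $v-u$ changes sign whenever one of $i,j,k$ is switched, and it is a multiple of $h$. □

3.3. *The characterization.* We can now prove Theorem 4.4 of [8].

THEOREM 3.1. *For a discrete undirected graphical model with graph $G$ and matrix $A=A(G)$, the following conditions are equivalent:*

(a) *The graph $G$ is chordal.*

(b) *The distributions that factor are exactly those at which the separation binomials vanish.*

(c) *The separation binomials form a Gröbner basis of $I_A$ for some term order.*

(d) *The MLE is a rational function of the counts.*

(e) *The image of $\phi_A$ is closed.*

All separation binomials lie in $I_A$, so allowing a subset of them in (b) or (c) gives an equivalent condition. As for (d), we obtain from (a) a formula valid for all data. In the converse we assume only that some rational function with real coefficients gives an MLE at the positive integer tables where its denominator is nonzero. Every usual reading of (d) is therefore covered.

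In the first two proofs the vertices are numbered as in Lemma 2. In the last three, $G$ is assumed not to be chordal and the notation is that of Section 3.2.

*Proof of* "(a) *implies* (b), (d) *and* (e)." Let $P$ be a distribution at which the separation binomials vanish. Fix $k$ and write $K,S,L$ for $K_k,S_k,L_k$. Summing (2.1) over $z_K$ and $z_L$ gives

$$P(x)P(x_S)=P(x_{S\cup L})P(x_{K\cup S}).$$

Now sum over $x_{k+1},\ldots,x_n$. By (3.1), the result is

$$P(x_{[k]})P(x_S)=P(x_{[k-1]})P(x_{S\cup\{k\}}).$$

If $P(x_S)=0$, then $P(x_{[k]})=0$. Hence, with the convention $0/0=0$,

$$P(x)=\prod_{k=1}^n\frac{P(x_{S_k\cup\{k\}})}{P(x_{S_k})}.\tag{3.3}$$

Each factor depends only on a complete set, so $P$ factors. Conversely, the separation binomials vanish on $\mathcal M$. This proves (b), and (e) follows because (b) describes $\mathcal M$ by equations.

Any MLE satisfies (3.3), in which only margins on complete sets occur. By Lemma 1 these are the margins of $u/N$. Therefore

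$$\hat P(x)=\prod_{k=1}^n\frac{u(x_{S_k\cup\{k\}})}{u(x_{S_k})},$$

which proves (d). □

*Proof of* "(a) *implies* (c)." Order the cells lexicographically. Order monomials by degree and, within a degree, put $p^v\prec p^u$ if $v(y)>u(y)$ at the first cell $y$ where $u$ and $v$ differ. This is a graded reverse lexicographic term order.

Let $p^u$ be the leading monomial of a nonzero element of $I_A$. We must show that it is divisible by the leading monomial of a separation binomial. The coefficients of the monomials $p^v$ with $Av=Au$ in this element sum to zero, so one such monomial satisfies $p^v\prec p^u$. After cancelling common factors, we may assume that $u$ and $v$ have disjoint supports.

Let $x$ be the first cell in the support of $u$, and $y$ the first in the support of $v$. Then $y<x$. Let $k$ be the first coordinate in which they differ, so that $y_k<x_k$. The tables $u$ and $v$ have the same margin on the complete set $S_k\cup\{k\}$. Hence some cell $z$ in the support of $u$ agrees with $y$ on this set. Since $S_k\subseteq[k-1]$, the cells $x$ and $z$ agree on $S_k$. Since $z_k=y_k\ne x_k$, they are distinct, so $x<z$ and $p_xp_z$ divides $p^u$.

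Form the binomial (2.1) by exchanging the coordinates of $x$ and $z$ in $K_k$. As $k=\min K_k$, the cell $x'$ agrees with $x$ before coordinate $k$, and $x'_k=y_k<x_k$. Thus $x'<x<z$, and the leading monomial of this binomial is $p_xp_z$. □

*Proof of* "(b) *or* (c) *implies* (a)." Let $p^u-p^v$ be a quadratic binomial with $Au=Av$ and $u\neq v$. The table $v-u$ has at most four nonzero entries, so it is not a multiple of $h$. By Lemma 3, neither $u$ nor $v$ is supported in $Q$. Hence all separation binomials vanish at every distribution supported in $Q$.

The quartic $f\in I_A$ does not vanish at the uniform distribution on the four cells where $h=1$. This distribution therefore does not factor, and the separation binomials do not generate $I_A$. Both (b) and (c) fail. □

*Proof of* "(e) *implies* (a)." Let $e(x)$ count the edges among $\{1,2\}$, $\{2,3\}$ and $\{r,1\}$ whose two ends have equal levels in $x$. By (3.2), the distribution proportional to $\mathbf 1_Q(x)\,\varepsilon^{e(x)}$ factors for every $\varepsilon>0$. The exponent is $3$ at $\langle000\rangle$ and $\langle111\rangle$, and $1$ on the other six cells of $Q$. As $\varepsilon\to0$, these distributions tend to the uniform distribution $P$ on those six cells.

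Suppose that $P=\prod_C\psi_C$. On each clique $C$, the cell $\langle000\rangle$ agrees with one of $\langle100\rangle$, $\langle010\rangle$ and $\langle001\rangle$, all of which have positive probability. So every $\psi_C$ is positive at $\langle000\rangle$, contradicting $P(\langle000\rangle)=0$. Hence $\mathcal M$ is not closed. □

*Proof of* "(d) *implies* (a)." For an integer $c\ge1$, let $u_c$ have count $c$ at $\langle111\rangle$, count $1$ at $\langle100\rangle$, $\langle010\rangle$ and $\langle001\rangle$, and count $0$ elsewhere. By Lemma 3, any nonnegative table $m$ with $Am=Au_c$ and $f(m)=0$ has the form $u_c+th$, where

$$t^4=(c-t)(1-t)^3,\qquad 0\le t\le1.\tag{3.4}$$

The left side increases from $0$ and the right side decreases to $0$, so there is a unique solution $t(c)$, and $0<t(c)<1$. As $c\to\infty$, equation (3.4) gives first $t(c)\to1$ and then $c(1-t(c))^3\to1$. A nonzero rational function is asymptotic to a constant times an integer power of $c$. Hence *no rational function agrees with $t(c)$ for all large integers $c$*.

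It remains to pass from generic data to $u_c$. Suppose that $g$ and $q\ne0$ are real polynomials such that $g(u)/q(u)$ is a fitted count at $\langle000\rangle$ for every positive integer table $u$ with $q(u)\ne0$. Fix one such table $w$. For each $c$, the polynomial $q(\lambda u_c+w)$ in $\lambda$ has nonzero constant term, so the formula applies to $\lambda u_c+w$ for all large integers $\lambda$. The corresponding fitted tables, divided by $\lambda$, are bounded. By Lemma 1, each of their limit points $m$ is nonnegative and satisfies $Am=Au_c$ and $f(m)=0$. Therefore

$$t(c)=\lim_{\lambda\to\infty}\frac{g(\lambda u_c+w)}{\lambda\,q(\lambda u_c+w)}.$$

The numerator and denominator are nonzero polynomials in $\lambda$ and $c$. Let $\alpha(c)$ and $\beta(c)$ be their leading coefficients with respect to $\lambda$. For large $c$ neither vanishes, and the limit, being finite and nonzero, equals $\alpha(c)/\beta(c)$. This contradiction completes the proof of Theorem 3.1. □

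REMARK 1. For $c=2$, equation (3.4) becomes $5t^3-9t^2+7t-2=0$, which has no rational root in $(0,1)$. Thus every nondecomposable model has a sample of size five with an irrational MLE. The quintic in [8] shows in addition that the MLE need not be expressible by radicals; that fact is not part of the characterization and is not reproved here.

## APPENDIX: THE FACTORIZATION THEOREMS

Lemma 1 also yields Theorem 3.2 of [8] without facial sets or Farkas' lemma. The comparison of signs below is the standard uniqueness argument for the likelihood equations; see [12] for a treatment of these closures by sign vectors. Part (ii) is Theorem 3.1 of [8], and its proof follows theirs, with integer exponents throughout.

Let $A$ be any matrix as in Section 2. For $F\subseteq\mathcal X$, let $T(F)$ be the set of rows $i$ with $a_{ix}>0$ for some $x\in F$. Call $F$ *feasible* if every column outside $F$ has a positive entry in a row outside $T(F)$.

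THEOREM A.1. *Let $P$ be a distribution with support $F$.*

(i) *$P\in\overline{\mathcal M}$ if and only if $I_A$ vanishes at $P$.*

(ii) *$P\in\mathcal M$ if and only if $I_A$ vanishes at $P$ and $F$ is feasible.*

PROOF. We know that $I_A$ vanishes on $\overline{\mathcal M}$. If $P=\phi_A(\theta)$, then $\theta_i>0$ on $T(F)$, so $F$ is feasible. For the converses, assume that $I_A$ vanishes at $P$.

(i) Let $R\in\overline{\mathcal M}$ be an MLE for the table $P$. Then $AR=AP$ by Lemma 1. Suppose that $R\neq P$. The vectors in $\ker A$ that vanish wherever $P-R$ does form a subspace defined over the rationals, and this subspace contains $P-R$. It therefore contains an integer vector $w$ with the same sign as $P-R$ in every cell. The positive and negative parts $w^+$ and $w^-$ are both nonzero, and

$$P^{w^+}>R^{w^+}=R^{w^-}>P^{w^-}.$$

This contradicts $p^{w^+}-p^{w^-}\in I_A$. Hence $P=R\in\overline{\mathcal M}$.

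(ii) Let $A_F$ consist of the columns indexed by $F$. The vector $(\log P(x))_{x\in F}$ is orthogonal to the integer vectors in $\ker A_F$, and these span that kernel. So there are real numbers $\eta_i$ with $\log P(x)=\sum_ia_{ix}\eta_i$ on $F$. Put $\theta_i=e^{\eta_i}$ for $i\in T(F)$ and $\theta_i=0$ otherwise. Then $\phi_A(\theta)$ agrees with $P$ on $F$, and it vanishes off $F$ when $F$ is feasible. □
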